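\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[shortlabels]{enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\tent}{T^{p,2}_m}
\newcommand{\sU}{\mathsf U}
\newcommand{\sP}{\mathsf P}
\newcommand{\M}{\mathcal M}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A dimension-free range of well-posedness\\ for parabolic Cauchy problems with rough coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider parabolic systems of order $2m$ in divergence form whose measurable coefficients are bounded by $\Lambda$ and satisfy the G{\aa}rding inequality with constant $\lambda$. Zato\'n proved that the Cauchy problem with $L^p$ data is well-posed for $|p-2|<\varepsilon$. Her $\varepsilon$ is not explicit and depends on the dimension, and her tent space result for $p<2$ needs pointwise ellipticity. We remove this hypothesis and find an explicit range that depends only on $m$ and $\lambda/\Lambda$. For $m=1$ it is $|1-2/p|<\lambda/\Lambda$, and we show that this is optimal. For $m\ge2$ well-posedness holds if $(m+2)\arcsin|1-2/p|<\arcsin(\lambda/\Lambda)$, and it fails in high dimensions if $m\arcsin|1-2/p|>\arcsin(\lambda/\Lambda)$ and $\lambda<\Lambda$. The counterexamples are scalar equations. They violate uniqueness if $p<2$ and existence if $p>2$.
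\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Setup and main result}
Let $m,n,N\ge1$. For $u\colon\R^n\to\C^N$ let $Du=\nabla^mu=(\partial_{j_1}\cdots\partial_{j_m}u)$ be the full tensor of derivatives of order $m$, with the Euclidean norm, and let $D^*=(-1)^m\operatorname{div}_m$. We study the Cauchy problem
\begin{equation}\label{eq:CP}
\partial_tu=-Lu=-D^*(A(t,x)Du)\quad\text{in }\R^{n+1}_+,\qquad u(0)=f.
\end{equation}
The matrix $A$ is complex and measurable. We assume that, almost everywhere,
\begin{equation}\label{eq:ell}
|A(t,x)|\le\Lambda,\qquad \Re\langle A(t)Dg,Dg\rangle\ge\lambda\|Dg\|_2^2\quad\text{for all }g\in H^m(\R^n;\C^N),
\end{equation}
where $|A|$ is the operator norm and $\lambda>0$. This is the class of operators of \cite{Z}, with the constants normalized in a rotation invariant way. We call $L$ \emph{pointwise elliptic} if moreover $\Re A(t,x)\ge\lambda$.

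Let $1<p<\infty$. The two solution classes of interest are
\[
\mathcal E^p=L^\infty(0,\infty;L^p(\R^n))\qquad\text{and}\qquad\mathcal T^p=\{u\mid Du\in\tent\},
\]
where the tent space $\tent$ is normed by
\[
\|g\|_{\tent}=\bigg\|\Big(\int_0^\infty\fint_{B(\cdot,\,t^{1/2m})}|g(t,y)|^2\,dy\,dt\Big)^{1/2}\bigg\|_{p}.
\]
As in \cite{Z}, \emph{well-posedness} in one of these classes means three things. Every weak solution in the class has an $L^1_{loc}$ trace at $t=0$. Every $f\in L^p$ is the trace of exactly one weak solution in the class. The norm of that solution is at most $C\|f\|_p$.

For finite $p$, the main theorem of \cite{Z} gives well-posedness in $\mathcal E^p$ for $|p-2|<\varepsilon$ and in $\mathcal T^p$ for $p\ge2$. It covers $\mathcal T^p$ with $2-\varepsilon<p<2$ if $L$ is pointwise elliptic. The number $\varepsilon$ depends on $\lambda,\Lambda,m,n,N$ in an unspecified way. To state our improvement, put
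\[
\kappa=\frac\lambda\Lambda,\qquad\theta(p)=\Big|1-\frac2p\Big|,\qquad
\theta_1(\kappa)=\kappa,\qquad\theta_m(\kappa)=\sin\Big(\frac{\arcsin\kappa}{m+2}\Big)\quad\text{for }m\ge2.
\]

\begin{theorem}\label{thm:main}
Assume only \eqref{eq:ell}, and let $1<p<\infty$ satisfy
\begin{equation}\label{eq:range}
\theta(p)<\max\Big\{\theta_m(\kappa),\ \frac{4m}{n}\,\frac{\kappa}{1+\kappa}\Big\}.
\end{equation}
Then the propagators of \eqref{eq:CP} are uniformly bounded on $L^p$, and \eqref{eq:CP} is well-posed in both $\mathcal E^p$ and $\mathcal T^p$. The solution is the same in both classes, it belongs to $C_0([0,\infty);L^p)$, and
\[
\|f\|_p\sim\|u\|_{L^\infty(L^p)}\sim\|Du\|_{\tent}.
\]
\end{theorem}

The first entry in \eqref{eq:range} involves neither $n$ nor $N$. The next result shows how little room is left for a range with this property.

\begin{theorem}\label{thm:sharp}
Let $m\ge1$, $0<\kappa<1$ and $1<p<\infty$ with $\theta(p)>\sin(\frac1m\arcsin\kappa)$. For every sufficiently large $n$ there is a pointwise elliptic operator with $N=1$ and $\lambda/\Lambda\ge\kappa$ such that the following holds.
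\begin{enumerate}[label={\upshape(\roman*)}]
\item If $p<2$, there is a weak solution $u\ne0$ in $\mathcal T^p\cap C_0([0,\infty);L^p)$ with $u(0)=0$.
\item If $p>2$, some Schwartz function is not the trace of any weak solution in $\mathcal E^p$.
\end{enumerate}
\end{theorem}

For $0<\kappa<1$ let $\theta_m^*(\kappa)$ be the largest number such that $\theta(p)<\theta^*_m(\kappa)$ implies well-posedness for all $n$, all $N$ and all operators with $\lambda/\Lambda\ge\kappa$. For either solution class the two theorems give
\begin{equation}\label{eq:twosided}
\theta_1^*(\kappa)=\kappa,\qquad
\sin\Big(\frac{\arcsin\kappa}{m+2}\Big)\le\theta_m^*(\kappa)\le\sin\Big(\frac{\arcsin\kappa}{m}\Big).
\end{equation}
Thus, for second order systems, the optimal dimension-free open ranges are
\[
\frac{2\Lambda}{\Lambda+\lambda}<p<\frac{2\Lambda}{\Lambda-\lambda}\quad\text{for }\mathcal E^p,\qquad\qquad p>\frac{2\Lambda}{\Lambda+\lambda}\quad\text{for }\mathcal T^p.
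\]
For $m\ge2$ the bounds in \eqref{eq:twosided} differ by a factor of at most $1+2/m$, uniformly in $\kappa$.

An individual operator may have a larger range. Pointwise ellipticity is unnecessary there as well.

\begin{theorem}\label{thm:tent}
Assume \eqref{eq:ell}, and suppose that the propagators are uniformly bounded on $L^q$ for some $1\le q<2$. Then \eqref{eq:CP} is well-posed in $\mathcal T^p$ for all $q<p<2$, and $\|Du\|_{\tent}\sim\|f\|_p$.
\end{theorem}

\subsection{Previous results on non-autonomous Cauchy problems}
The approach through propagators and tent spaces is due to Auscher, Monniaux and Portal \cite{AMP}. Zato\'n \cite{Z} extended it to higher order and obtained her $\varepsilon$ from \v{S}ne\u{\i}berg's theorem, following Auscher, Bortz, Egert and Saari \cite{ABES}. For $m=1$, Hou \cite{H} treated Hardy--Sobolev data and source terms under the G{\aa}rding inequality. His results contain the case $m=1$ of Theorem \ref{thm:tent}. They were extended to further scales of tent spaces by Auscher, Hou, Lorist and Ros\'en \cite{AHLR}.

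Explicit ranges are known in the second order case. For scalar pointwise elliptic operators, $\theta(p)<\kappa$ implies the $p$-ellipticity condition of Carbonaro--Dragi\v{c}evi\'c \cite{CD} and Dindo\v{s}--Pipher \cite{DP}, which goes back to Cialdea and Maz'ya \cite{CM} and yields contractivity on $L^p$. Our proof that $\theta_1^*(\kappa)\ge\kappa$ is an adaptation of their computation. What is new for $m=1$ is that boundedness and uniqueness, and not just contractivity, break down at this threshold. B\"ohnlein and Egert \cite{BE} gave explicit and dimension-free exponents for autonomous second order systems. For $m\ge2$ and $p\neq2$ contractivity fails even for constant coefficients \cite{LM}, and we know of no earlier dimension-free range.

On the negative side, Mooney \cite{M} for $n\ge2$, and Auscher, Egert and Kosmala \cite{AEK} for $n=1$, constructed self-similar singular solutions of second order equations. These show that the gain of integrability degenerates with $\lambda/\Lambda$, but they do not locate the threshold. From these works we borrow the idea of choosing a self-similar solution first and reading off the coefficients afterwards.

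\subsection{Ansatz}
We replace $L^p$ estimates by $L^2$ estimates with the weights $(1-t)^{-\beta}h(x)^{\theta(p)}$, where $h$ is superharmonic. Sharp $L^2$ estimates with power weights are a classical tool for systems, see Koshelev \cite{K}. In $L^2(h^{\theta(p)})$ the numerical range of $-\Delta$ lies in the sector of angle $\alpha=\arcsin\theta(p)$, the angle known from symmetric Markov semigroups \cite{LP}. Bounds on the numerical range do not pass to powers. However, the unitary factor in the polar decomposition of $(-\Delta)^m$ turns vectors by at most $m\alpha$. This factor provides a non-local test function, and \eqref{eq:ell} tolerates a total rotation by $\arcsin\kappa$.

The counterexamples come from a WKB construction in which the dimension is the large parameter. Their coefficients are uniformly close to a constant.

\subsection{Structure of the paper}
Section \ref{sec:review} lists the results that we take from \cite{Z}. Section \ref{sec:weighted} contains the weighted estimate, and Section \ref{sec:ubc} turns it into bounds on the propagators. Theorems \ref{thm:tent} and \ref{thm:main} are proved in Section \ref{sec:tent}, and Theorem \ref{thm:sharp} in Section \ref{sec:sharp}.

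\subsection{Remarks}
For $m\ge2$ we have not closed the gap between $m$ and $m+2$ in \eqref{eq:twosided}. We expect the upper bound to be the true value. We make no claim of optimality in a fixed dimension. There the second entry of \eqref{eq:range} can be the better one. For instance, it gives all $1<p<\infty$ if $n=m=1$ and $\kappa\ge1/3$. Only the range of exponents is dimension-free, and the constants in our estimates may depend on $n$ and $N$.

\section{Review}\label{sec:review}

\subsection{Notation}
We write $G=-\Delta$, so that $D^*D=G^m$. Let $\Pi_j$ be the Fourier multiplier that applies the matrix $\xi\otimes\xi/|\xi|^2$ to the $j$-th index of a tensor, and let $\Pi=\Pi_1\cdots\Pi_m$. These are commuting orthogonal projections on $L^2$. The range of $\Pi$ is the closure of $D(H^m)$, and $DD^*=G^m\Pi$.

For a weight $w$, the norm and inner product of $L^2(w)$ are $\|\cdot\|_w$ and $\langle\cdot,\cdot\rangle_w$. The Hardy--Littlewood maximal operator is $\M$. Given $\psi\in C_c^\infty(\R^n\setminus\{0\})$, let $\Psi_k$ be the multiplier with symbol $\psi(2^k\xi)$. Whenever we sum over $k$, we choose $\psi$ with $\sum_k\Psi_k=I$. A function is \emph{band-limited} if its Fourier transform has compact support in $\R^n\setminus\{0\}$.

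The angle between non-zero vectors in a Hilbert space is $\angle(x,y)=\arccos\frac{\Re\langle x,y\rangle}{\|x\|\|y\|}$. It is the geodesic distance on the unit sphere and so obeys the triangle inequality. In Sections \ref{sec:weighted}--\ref{sec:tent} we rescale time so that
\[
\Lambda=1,\qquad\lambda=\kappa=\sin a,\qquad0<a\le\pi/2.
\]

\subsection{Weak solutions and propagators}
A weak solution is a function $u\in L^2_{loc}(0,\infty;H^m_{loc})$ that solves the equation in the sense of distributions. We use the following facts. Results in \cite{Z} are numbered within their sections.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} \cite[Theorem 5.1, Lemma 5.3]{Z}. For $f\in L^2$ and $s\ge0$ there is a unique solution $u(t)=\Gamma(t,s)f$ on $(s,\infty)$ with trace $f$ and $Du\in L^2(L^2)$. It is continuous in $L^2$, and $\|Du\|_{L^2(L^2)}\lesssim\|f\|_2$. The propagators $\Gamma(t,s)$ are contractions on $L^2$. Their adjoints are propagators for the time-reversed matrix $A^*$.

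\item\label{F2} \cite[Proposition 3.1]{Z}. Weak solutions are continuous in $t>0$ with values in $L^2_{loc}$. For $C>1$ and balls $B$ of radius comparable to $\tau^{1/2m}$,
\[
\int_\tau^{C\tau}\!\!\int_B|Du|^2\lesssim_C\frac1\tau\int_{\tau/2}^{C\tau}\!\!\int_{2B}|u|^2 .
\]

\item\label{F3} \cite[Proposition 5.4, Lemma 5.5]{Z}. Write UBC$[q]$ for the property $\sup_{s\le t}\|\Gamma(t,s)\|_{L^q\to L^q}<\infty$. If $r=2$, or if $q<r<2$ and UBC$[q]$ holds, then for closed sets $E,E'$,
\[
\|1_{E}\Gamma(t,0)1_{E'}\|_{L^r\to L^2}\lesssim t^{-\frac n{2m}(\frac1r-\frac12)}\exp\Big(-c\big(t^{-1/2m}d(E,E')\big)^{\frac{2m}{2m-1}}\Big).
\]
For $r=2$ the constants depend only on $\lambda,\Lambda,m,n,N$.

\item\label{F4} \cite[Lemma 4.2]{Z}. If $1<p\le2$ and $u\in\mathcal T^p$ is a weak solution, then there is a polynomial $P$ of degree less than $m$ with $\|u-P\|_{L^\infty(L^p)}\lesssim\|Du\|_{\tent}$.

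\item\label{F5} \cite[Theorems 7.5, 7.8, 7.10, Remark 7.9]{Z}. Let $1<p<\infty$, and let UBC$[q]$ hold for all $q$ near $p$. Then the weak solutions in $\mathcal E^p$ are exactly the functions $u=\Gamma(\cdot,0)f$ with $f\in L^p$. They lie in $C_0([0,\infty);L^p)$, and $\|u\|_{L^\infty(L^p)}\sim\|f\|_p$. If $p\ge2$, the problem is also well-posed in $\mathcal T^p$, with the same solutions and $\|Du\|_{\tent}\sim\|f\|_p$.
\end{enumerate}
None of these statements requires pointwise ellipticity.

\section{A priori weighted estimates}\label{sec:weighted}

\subsection{Abstract results}
The first lemma is the only way in which the G{\aa}rding inequality enters this section.

\begin{lemma}\label{lem:angle}
Let $A$ be a contraction on a Hilbert space $\mathcal H$. Let $x,z,e$ be non-zero vectors with $\Re\langle Ae,e\rangle\ge\sin a\,\|e\|^2$ and $\angle(x,e)+\angle(e,z)\le\varphi\le a$. Then
\[
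\Re\langle Ax,z\rangle\ge\sin(a-\varphi)\|x\|\|z\|.
\]
\end{lemma}
\begin{proof}
The map $Jy=(Ay,(I-A^*A)^{1/2}y)$ is an isometry into $\mathcal H\oplus\mathcal H$. Therefore
\[
\angle(Jx,(z,0))\le\angle(Jx,Je)+\angle(Je,(e,0))+\angle(e,z)\le\frac\pi2-a+\varphi.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:polar}
Let $T$ be a bounded operator on a Hilbert space, with spectrum in $(0,\infty)$ and numerical range in $\{|\arg\zeta|\le\alpha\}$, where $0\le\alpha<\pi/2$. Let $T^m=\sU\sP$ be the polar decomposition. Then $\angle(\sU^*x,x)\le m\alpha$ for all $x\ne0$.
\end{lemma}
\begin{proof}
The operator $S=e^{i\alpha}T$ satisfies $\Im S\ge0$, so $\Im(S+s)^{-1}\le0$ for $s>0$. The formula
\[
\log S=\int_0^\infty\big((1+s)^{-1}-(S+s)^{-1}\big)\,ds
\]
gives $\Im\log S\ge0$. The same applies to $T^*$. Hence $B=\log T$ has imaginary part $K$ with $-\alpha\le K\le\alpha$.

Write $e^{sB}=\sU(s)\sP(s)$. Both factors are invertible and smooth in $s$, and $\sU'=i\sU\Omega$ with $\Omega$ self-adjoint. Differentiation gives $i\Omega\sP+\sP'=\sP B$. Let $\mathcal J(Y)=\sP Y+Y\sP$. Subtracting the adjoint identity, we find $i\mathcal J(\Omega)=\sP B-B^*\sP$. Since $B$ commutes with $\sU\sP$, we also have $\sP B\sP^{-1}=\sU^*B\sU$. Consequently
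\[
i\mathcal J^2(\Omega)=\sP\big(B-B^*+\sP B\sP^{-1}-\sP^{-1}B^*\sP\big)\sP=2i\,\sP(K+\sU^*K\sU)\sP .
\]
As $\mathcal J^2(I)=4\sP^2$, this shows $-\alpha\mathcal J^2(I)\le\mathcal J^2(\Omega)\le\alpha\mathcal J^2(I)$. The inverse $\mathcal J^{-1}(Y)=\int_0^\infty e^{-r\sP}Ye^{-r\sP}dr$ preserves order, so $\|\Omega\|\le\alpha$. For $\|x\|=1$, the curve $\sU(s)^*x$, $0\le s\le m$, therefore has length at most $m\alpha$ on the unit sphere.
\end{proof}

\begin{lemma}\label{lem:time}
Let $0<\mu<1$, $\delta>0$ and
\begin{equation}\label{eq:v}
\beta=\frac{2\mu}{1+\mu},\qquad v(t)=(1+\delta-t)^{-\beta}.
\end{equation}
Let $\sP$ be bounded, positive and invertible on a Hilbert space $\mathcal H$. If $F\in L^2(0,1;\mathcal H)$ and $Y(t)=-\int_0^t\sP F$, then
\[
\Re\int_0^1\langle F,Y\rangle\,v\,dt\le\mu\Big(\int_0^1\|F\|^2v\,dt\Big)^{1/2}\Big(\int_0^1\|Y\|^2v\,dt\Big)^{1/2}.
\]
\end{lemma}
\begin{proof}
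The positive function $s(\rho)=2(1+\mu)\rho/(\beta+2\rho)$ solves
\[
\mu+s'(\rho)-\beta s(\rho)/\rho=(1-s(\rho))^2/\mu,\qquad\rho>0.
\]
Put $S=s((1+\delta-t)\sP)$ and $E(t)=v\langle\sP^{-1}SY,Y\rangle$. The differential equation gives
\[
\mu\|F\|^2+\mu\|Y\|^2-2\Re\langle F,Y\rangle-E'/v=\mu^{-1}\|\mu F-(I-S)Y\|^2\ge0.
\]
Since $E(0)=0\le E(1)$, we obtain $2\Re\int\langle F,Y\rangle v\le\mu\int(\|F\|^2+\|Y\|^2)v$. Now replace $(F,\sP)$ by $(cF,\sP/c)$ and optimize in $c>0$.
\end{proof}

\subsection{Superharmonic weights}
Let $\theta=\sin\alpha$ with $0\le\alpha<\pi/2$. We first note that for vectors $E\ne0$ and $H$ in a Hilbert space,
\begin{equation}\label{eq:geom}
\|H\|^2\le\Re\langle H,E\rangle\quad\Longrightarrow\quad\angle(E-\theta H,E)+\angle(E,E+\theta H)\le\alpha .
\end{equation}
Indeed, let $\|E\|=1$, $q=\|H\|^2$ and $r=\Re\langle H,E\rangle$, so that $q\le r\le1$. Since $E$ is the midpoint of $E\pm\theta H$, the sum in \eqref{eq:geom} is the angle between these two vectors. That angle is acute, and its tangent is
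\[
\frac{2\theta\sqrt{q-r^2}}{1-\theta^2q}\le\frac{2\theta\sqrt{q(1-q)}}{(1-q)+(1-\theta^2)q}\le\frac\theta{\sqrt{1-\theta^2}}.
\]

Call $h$ \emph{admissible} if it is smooth and bounded with bounded derivatives, $h\ge1$ and $\Delta h\le0$. The weighted norms below are then equivalent to the unweighted ones. We use this only for qualitative purposes.

\begin{lemma}\label{lem:weights}
Let $h$ be admissible and $w=h^\theta$.
\begin{enumerate}[label={\upshape(\roman*)}]
\item For vector-valued $V\in H^1$ we have $\Re\langle\nabla V,\nabla(wV)\rangle\ge\cos\alpha\,\|\nabla V\|_w\|\nabla(wV)\|_{1/w}$.
\item The norm of $\Pi$ on $L^2(w)$ and on $L^2(1/w)$ is at most $(\cos\alpha)^{-m}$.
\item If $X=\Pi X$, then $\displaystyle\|(I-\Pi)(w^{\pm1/2}X)\|_2\le\frac{\sqrt m\,\theta}{2\mp\theta}\,\|w^{\pm1/2}X\|_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\phi\in H^1$ put $E=\nabla\phi$ and $H=\frac12\nabla\log h\otimes\phi$. Integration by parts yields the classical Hardy inequality in the form
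\begin{equation}\label{eq:hardy}
\|H\|_2^2-\Re\langle H,E\rangle=\frac14\int|\phi|^2\,\frac{\Delta h}h\le0 .
\end{equation}

(i) For $\phi=w^{1/2}V$ we have $w^{1/2}\nabla V=E-\theta H$ and $w^{-1/2}\nabla(wV)=E+\theta H$. Apply \eqref{eq:geom}.

(ii) If $F$ is band-limited, then $\Pi_1F=\nabla V$ with $V\in H^1$, and $\langle\nabla V,\nabla(wV)\rangle=\langle F,\nabla(wV)\rangle$. By (i), $\cos\alpha\,\|\Pi_1F\|_w\le\|F\|_w$. This extends to all $F$ by density, and it holds for every $\Pi_j$. The bound on $L^2(1/w)$ follows by duality.

(iii) By density we may take $X=Du$ with $u\in H^m$. For $\phi=w^{\pm1/2}\nabla^{m-1}u$ we have
\[
w^{\pm1/2}X=E\mp\theta H=\Big(1\mp\frac\theta2\Big)E\mp\frac\theta2(2H-E),
\]
and \eqref{eq:hardy} says that $\|2H-E\|_2\le\|E\|_2$. Hence the sine of the angle between $w^{\pm1/2}X$ and $E=\Pi_1E$ is at most $\theta/(2\mp\theta)$. This gives
\[
\|(I-\Pi_1)(w^{\pm1/2}X)\|_2\le\frac{\theta}{2\mp\theta}\|w^{\pm1/2}X\|_2 .
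\]
The tensor $X$ is symmetric, so the same holds for each $\Pi_j$. Finally, $I-\Pi\le\sum_j(I-\Pi_j)$.
\end{proof}

\subsection{The main estimate}
We consider two sets of parameters:
\begin{enumerate}[label=(\Alph*)]
\item $m\ge1$, $w=1$ and $0<\mu<\kappa$;
\item $m\ge2$, $0<(m+2)\alpha\le a$, $\theta=\sin\alpha$, $\mu=\theta/(2m-1)$, and $w=h^\theta$ with $h$ admissible.
\end{enumerate}
Let $\beta$ and $v$ be as in \eqref{eq:v}, and let $W(t,x)=v(t)w(x)$ on $(0,1)\times\R^n$. In case (B) we have
\begin{equation}\label{eq:beta}
m\beta=\frac{2m\theta}{2m-1+\theta}>\theta .
\end{equation}

\begin{proposition}\label{prop:key}
Assume (A) or (B). Let $u\in C([0,1];L^2)\cap L^2(0,1;H^m)$ and $F\in L^2(0,1;L^2)$ satisfy $\partial_tu=-D^*F$ and $u(0)=0$. Then
\[
\|Du\|_W\le C\,\|F-ADu\|_W,
\]
where $C$ depends only on $\kappa,\mu$ in case (A) and only on $\theta$ in case (B).
\end{proposition}
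\begin{proof}
In case (A) we set $\alpha=\theta=0$ and $h=1$. Put $c=\cos^m\alpha$ and $\varphi=(m+\frac32)\alpha$. By truncating $u$ and $F$ in frequency, we may assume that their spatial Fourier transforms are supported in a fixed compact annulus. Let $X=Du$, normalized by $\|X\|_W=1$.

\textbf{Step 1.} The test function.

Let $\mathcal H$ consist of the elements of the range of $\Pi$ with Fourier support in the annulus, with the inner product of $L^2(w)$. The operator $G$ is bounded on $\mathcal H$ and has spectrum in $(0,\infty)$. Since $\langle GV,V\rangle_w=\langle\nabla V,\nabla(wV)\rangle$, Lemma \ref{lem:weights}(i) shows that Lemma \ref{lem:polar} applies to it. Write $G^m=\sU\sP$ on $\mathcal H$ and put $Y=\sU^*X$. Then $\|Y\|_W=1$. From $\partial_tX=-G^m\Pi F$ we get $Y(t)=-\int_0^t\sP\Pi F$. Lemmas \ref{lem:polar}, \ref{lem:time} and \ref{lem:weights}(ii) give
\[
\Re\langle X,Y\rangle_W\ge\cos m\alpha,\qquad\Re\langle\Pi F,Y\rangle_W\le\frac\mu c\,\|F\|_W .
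\]
Let $Z=w^{-1}\Pi(wY)$. It satisfies $\langle V,Z\rangle_W=\langle\Pi V,Y\rangle_W$ for all $V$. The choice $V=Y$ and Lemma \ref{lem:weights}(ii) show that $1\le\|Z\|_W\le1/c$. Thus $x=W^{1/2}X$ and $z=W^{1/2}Z/\|Z\|_W$ are unit vectors in the unweighted space $L^2((0,1)\times\R^n)$, and
\begin{equation}\label{eq:xz}
\Re\langle x,z\rangle\ge c\cos m\alpha,\qquad\Re\langle W^{1/2}F,z\rangle\le\frac\mu c\,\|F\|_W .
\end{equation}

\textbf{Step 2.} A gradient between $x$ and $z$.

Let $e=\Pi(x+z)$. We apply Lemma \ref{lem:weights}(iii) at each time, with the upper sign for $x$ and the lower sign for $z$. This gives $\|(I-\Pi)(x+z)\|\le d$, where $d=4\sqrt m\,\theta/(4-\theta^2)$. We claim that
\begin{equation}\label{eq:e}
\|e\|^2\ge2+2c\cos m\alpha-d^2\ge2+2\cos\varphi .
\end{equation}
The first inequality follows from \eqref{eq:xz}, and the second is trivial in case (A). In case (B) we have $\theta\le\alpha\le\frac\pi{2m+4}\le\frac\pi8$. Hence $d^2/2\le0.55\,m\theta^2$ and $1-c\le m\theta^2/2\le\pi^2/64$. Recall that $s\cos s\le\sin s$ and $s\le\frac\pi2\sin s$ on $[0,\frac\pi2]$. We obtain
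\begin{align*}
(1-c)\cos m\alpha+\frac{d^2}2&\le\theta\,m\alpha\Big(\frac{\cos m\alpha}2+0.55\Big)\le\frac32\,\theta\sin m\alpha\\
&\le2\sin\frac{3\alpha}4\,\sin\Big(m\alpha+\frac{3\alpha}4\Big)=\cos m\alpha-\cos\varphi,
\end{align*}
which proves \eqref{eq:e}. It follows that
\[
2\cos\frac{\angle(x,e)+\angle(e,z)}2\ge\cos\angle(x,e)+\cos\angle(e,z)=\|e\|\ge2\cos\frac\varphi2,
\]
where the first inequality holds because the sum of the cosines is positive. So $\angle(x,e)+\angle(e,z)\le\varphi$.

\textbf{Step 3.} Conclusion.

Since $e=\Pi e$, the G{\aa}rding inequality gives $\Re\langle Ae,e\rangle\ge\sin a\,\|e\|^2$. Put $\eta=\|F-AX\|_W$, so that $\|F\|_W\le1+\eta$. The matrix $A$ commutes with $W^{1/2}$. Hence Lemma \ref{lem:angle} and \eqref{eq:xz} yield
\[
\sin(a-\varphi)\le\Re\langle Ax,z\rangle\le\eta+\frac\mu c(1+\eta).
\]
In case (A), $\sin(a-\varphi)=\kappa>\mu=\mu/c$. In case (B), $\sin(a-\varphi)\ge\sin\frac\alpha2\ge\theta/2$, while $c>0.84$ gives $\mu/c<0.4\,\theta$. In both cases $\eta$ is bounded from below as claimed.
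\end{proof}

\section{Uniform boundedness of the propagators}\label{sec:ubc}

The singular weight in time translates into smoothness at the final time.

\begin{lemma}\label{lem:smooth}
Assume (A) or (B), and suppose that $\M w\le C_0w$. For $f\in L^2$ and $k\le0$,
\[
\|\Psi_k\Gamma(1,0)f\|_w\lesssim2^{km\beta}\|f\|_w .
\]
The constant depends on $A$ only through $\kappa$, and on $w$ only through $C_0$ and $\theta$.
\end{lemma}
\begin{proof}
Convolutions with $L^1$-normalized dilates of a Schwartz function are uniformly bounded on $L^2(w)$, by the Cauchy--Schwarz inequality and $\M w\le C_0w$. Let $u(t)=\Gamma(t,0)f$ and $u_0(t)=e^{-tG^m}f$. The kernel of $De^{-G^m}$ is a Schwartz function with mean zero. So $\|Du_0(t)\|_w\lesssim\|f\|_w$ for $\frac12\le t\le1$, and the Littlewood--Paley inequality for $A_1$ weights \cite{W} gives $\int_0^\infty\|Du_0\|_w^2\,dt\lesssim\|f\|_w^2$. Since $\beta<1$, we have $\|Du_0\|_W\lesssim\|f\|_w$ uniformly in $\delta$.

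Apply Proposition \ref{prop:key} to $u-u_0$ and $F=ADu-Du_0$. Here $F-AD(u-u_0)=(A-I)Du_0$. Letting $\delta\to0$, we find
\[
\int_0^1\|Du(t)\|_w^2\,(1-t)^{-\beta}\,dt\lesssim\|f\|_w^2 .
\]
Let $\tau=2^{2mk}$. The identity $u(1)=u(t)-\int_t^1D^*ADu$ gives
\[
\|\Psi_ku(1)\|_w\lesssim\tau^{1/2}\|Du(t)\|_w+\tau^{-1/2}\int_t^1\|Du(s)\|_w\,ds .
\]
We square and average over $1-\tau<t<1$ to conclude that
\[
\|\Psi_ku(1)\|_w^2\lesssim\int_{1-\tau}^1\|Du\|_w^2\,dt\lesssim\tau^\beta\|f\|_w^2.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:ubc}
If $1<p<\infty$ satisfies \eqref{eq:range}, then \textup{UBC}$[p]$ holds.
\end{proposition}
\begin{proof}
Condition \eqref{eq:ell} is invariant under time shifts, parabolic scaling, time reversal and taking adjoints. Also $\theta(p)=\theta(p')$. By \ref{F1} it is therefore enough to bound $\Gamma(1,0)$ on $L^p$ for $p>2$, with a constant that depends on $A$ only through $\kappa$. Put $\theta=1-2/p=\sin\alpha$.

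\textbf{Step 1.} Reduction to a local bound.

It suffices to prove that for some $\epsilon>0$, all $k\le0$ and all $f\in L^p$ supported in a unit cube $K_0$,
\begin{equation}\label{eq:goal}
\|\Psi_k\Gamma(1,0)f\|_p\lesssim2^{k\epsilon}\|f\|_p .
\end{equation}
Indeed, the remaining low frequencies are controlled by Bernstein's inequality and $\|f\|_2\le\|f\|_p$. So $\|1_K\Gamma(1,0)1_{K_0}\|_{L^p\to L^p}\lesssim1$ for all unit cubes $K$. By interpolation with \ref{F3}, the same operator has norm $\lesssim e^{-c_rd(K,K_0)}$ on $L^r$ for $2<r<p$. Young's inequality on $\mathbb Z^n$ then bounds $\Gamma(1,0)$ on $L^r$. This is enough because \eqref{eq:range} is an open condition.

\textbf{Step 2.} The case $\theta<\frac{4m\kappa}{n(1+\kappa)}$.

Choose $\mu<\kappa$ with $m\beta>n\theta/2$. Bernstein's inequality and Lemma \ref{lem:smooth} in case (A) give \eqref{eq:goal} with $\epsilon=m\beta-n\theta/2$. If $n\le2$, then $\frac{4m\kappa}{n(1+\kappa)}\ge\kappa\ge\theta_m(\kappa)$. So from now on we may assume $n\ge3$.

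\textbf{Step 3.} The case $m\ge2$ and $\theta<\theta_m(\kappa)$.

Let $\phi=\Psi_k\Gamma(1,0)f$ and $\ell=2^k$. For the dyadic cubes $K$ of side $\ell$ put $\nu_K=(\fint_K|\phi|^2)^{1/2}$. The function $\phi$ is reproduced by convolution with a Schwartz kernel at scale $\ell$. Hence $|\phi(x)|\lesssim\sum_K(1+d(x,K)/\ell)^{-n-1}\nu_K$, and
\begin{equation}\label{eq:amalgam}
\|\phi\|_p^p\lesssim\sum_K|K|\,\nu_K^p .
\end{equation}
Fix a finite family of these cubes with $S^p=\sum|K|\nu_K^p>0$. Choose $0\le\eta_K\in C_c^\infty(K)$ with $\int\eta_K=|K|$, and define
\[
g=\sum(\nu_K/S)^p\,\eta_K,\qquad h=1+|\cdot|^{2-n}*g .
\]
Then $h$ is admissible. Since $|\cdot|^{2-n}$ is an $A_1$ weight, $\M h\le C_nh$, and so $\M w\le C_nw$ for $w=h^\theta$. From $\int g=1$ we get $\int_{K_0}h\lesssim1$. H\"older's inequality gives
\[
\|f\|_w^2\le\|f\|_p^2\Big(\int_{K_0}h\Big)^\theta\lesssim\|f\|_p^2 .
\]
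On each cube $K$ of the family, $h\gtrsim\ell^2(\nu_K/S)^p$. As $2+p\theta=p$, it follows that
\[
\|\phi\|_w^2\gtrsim\ell^{2\theta}S^{-p\theta}\sum|K|\,\nu_K^{2+p\theta}=\ell^{2\theta}S^2 .
\]
Lemma \ref{lem:smooth} in case (B) now yields $S\lesssim\ell^{m\beta-\theta}\|f\|_p$, uniformly in the family. Together with \eqref{eq:amalgam} and \eqref{eq:beta} this proves \eqref{eq:goal}.

\textbf{Step 4.} The case $m=1$ and $\theta<\kappa$.

Here we show directly that $\Gamma(1,0)$ is a contraction. Let $f\in L^2\cap L^p$ and $u=\Gamma(\cdot,0)f$. For $M>1$ put
\[
\omega(r)=\max\{M^{-1},\min\{r,M\}\}^{p-2},\qquad\Phi_M(r)=\int_0^rs\,\omega(s)\,ds .
\]
The function $\zeta\mapsto\Phi_M(|\zeta|)$ has the Lipschitz gradient $\omega(|\zeta|)\zeta$. With $w=\omega(|u|)$, mollification in time gives
\[
\frac d{dt}\int\Phi_M(|u|)=-\Re\langle A\nabla u,\nabla(wu)\rangle=-\Re\langle A(E-\theta H),E+\theta H\rangle .
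\]
Here $\phi=w^{1/2}u$ and $E=\nabla\phi$, while $H=\nabla|\phi|\otimes\phi/|\phi|$ on $\{M^{-1}<|u|<M\}$ and $H=0$ elsewhere. We have $\|H\|_2^2=\Re\langle H,E\rangle$, and $\alpha<a$. By \eqref{eq:geom} and Lemma \ref{lem:angle} with $e=E$, the derivative is non-positive. Finally, $\Phi_M(r)\le M^{2-p}r^2+r^p/p$, and $\Phi_M(r)\to r^p/p$ as $M\to\infty$. Fatou's lemma gives $\|u(1)\|_p\le\|f\|_p$.
\end{proof}

\section{Tent space well-posedness}\label{sec:tent}

In \cite{Z}, pointwise ellipticity is used to integrate by parts on saw-tooth regions. We argue by almost orthogonality instead. A small gain of smoothness for the propagators plays a similar role in \cite{H}.

\begin{proposition}\label{prop:tent}
If $1\le q<p<2$ and \textup{UBC}$[q]$ holds, then $\|D\Gamma(\cdot,0)f\|_{\tent}\lesssim\|f\|_p$ for all $f\in L^p$.
\end{proposition}
\begin{proof}
By density and UBC$[p]$ we may assume $f\in L^2\cap L^p$. Let $I_k=(2^{2mk},2^{2m(k+1)}]$. We decompose
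\[
D\Gamma(\cdot,0)f=\sum_{l\in\mathbb Z}T_lf,\qquad T_lf(t)=\sum_{k\in\mathbb Z}1_{I_k}(t)\,D\Gamma(t,0)\Psi_{k+l}f .
\]

\textbf{Step 1.} Decay on $L^2$.

Fix $\mu$ and $\beta$ as in case (A), and let $g=\Psi_{k+l}f$. Testing the equation with $\Gamma(t,0)g-g$ gives $\int_0^T\|D\Gamma(t,0)g\|_2^2\,dt\lesssim T\|Dg\|_2^2$. For $l\ge0$ this implies
\[
\int_{I_k}\|D\Gamma(t,0)g\|_2^2\,dt\lesssim2^{-2ml}\|g\|_2^2 .
\]
For $l<0$ write $g=\widetilde\Psi_{k+l}g$ with a slightly wider multiplier. We rescale Lemma \ref{lem:smooth} and apply it to $\widetilde\Psi_{k+l}$ and the adjoint propagator. With \ref{F1} we obtain
\[
\int_{I_k}\|D\Gamma(t,0)g\|_2^2\,dt\lesssim\|\Gamma(2^{2mk},0)g\|_2^2\lesssim2^{2m\beta l}\|g\|_2^2 .
\]
Summation in $k$ gives $\|T_lf\|_{T^{2,2}_m}\lesssim2^{-m\beta|l|}\|f\|_2$.

\textbf{Step 2.} A uniform bound below $p$.

Let $q<r<s<p$. By \ref{F2}, \ref{F3} and a decomposition into annuli around $x$, every $g\in L^2$ satisfies
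\[
\int_{I_k}\fint_{B(x,t^{1/2m})}|D\Gamma(t,0)g|^2\,dy\,dt\lesssim\big(\M|g|^r(x)\big)^{2/r}.
\]
The Fefferman--Stein and Littlewood--Paley inequalities then give
\[
\|T_lf\|_{T^{s,2}_m}\lesssim\Big\|\Big(\sum_k(\M|\Psi_kf|^r)^{2/r}\Big)^{1/2}\Big\|_s\lesssim\|f\|_s .
\]

\textbf{Step 3.} Interpolation.

One linear map embeds all the spaces $T^{p,2}_m$ isometrically into $L^p(\R^n;L^2(\R^{n+1}_+))$. By the Riesz--Thorin theorem, $\|T_lf\|_{\tent}\lesssim2^{-\epsilon|l|}\|f\|_p$ for some $\epsilon>0$. It remains to sum in $l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tent}]
By interpolation, \ref{F5} applies at $p$. Existence and the upper bound follow from Proposition \ref{prop:tent}. Let $u\in\mathcal T^p$ be any weak solution. By \ref{F4} and \ref{F5}, $u=P+\Gamma(\cdot,0)g$ with a polynomial $P$ and $\|g\|_p\lesssim\|Du\|_{\tent}$. In particular $u$ has the trace $P+g$. If this trace is a function $f\in L^p$, then $P=0$ and $g=f$. This gives uniqueness and the lower bound.
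\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since \eqref{eq:range} is open, Proposition \ref{prop:ubc} gives UBC$[q]$ for all $q$ near $p$. Apply \ref{F5} and, if $p<2$, Theorem \ref{thm:tent}.
\end{proof}

\section{Optimality of the range}\label{sec:sharp}

In this section we fix
\[
0<\alpha<\frac\pi{2m},\qquad\theta=\sin\alpha,\qquad\gamma=\frac\pi2-m\alpha,\qquad p_0=\frac2{1+\theta}.
\]
Theorem \ref{thm:sharp} will follow from the existence of a rapidly decreasing self-similar solution with constant $L^{p_0}$ norm.

\begin{proposition}\label{prop:profile}
Let $\epsilon>0$ and $N=1$. For all large $n$ there are a Schwartz function $U\ne0$ on $\R^n$, a number $\sigma\in\C$ with $\Re\sigma=\frac n{2mp_0}$, and a measurable matrix $A_0$ with $|A_0-e^{i\gamma}I|\le\epsilon$, such that
\[
u(t,x)=t^{-\sigma}U(t^{-1/2m}x)\qquad\text{solves}\qquad\partial_tu=-D^*\big(A_0(t^{-1/2m}x)Du\big)\quad\text{for }t>0.
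\]
Moreover, $A_0DU$ is a Schwartz function.
\end{proposition}

\subsection{The eikonal equation}
Put
\[
z_0=-\sin\alpha+i\Big(1-\frac1m\Big)\cos\alpha,\qquad R(z)=\frac{(1-z^2)^m}{z-z_0},\qquad k=\frac{m-1}{2m-1}.
\]

\begin{lemma}\label{lem:curve}
There is a continuous function $b\colon[0,\infty)\to\C\setminus\{0\}$ such that $z(\rho)=1+\rho b(\rho)$ avoids $-1$ and $z_0$, and
\begin{equation}\label{eq:eik}
\frac{z-z_0}{(-b(z+1))^m}=e^{i\gamma}.
\end{equation}
Moreover, $\rho^kb(\rho)$ tends to a limit $b_\infty$ with $\Re b_\infty<0$ as $\rho\to\infty$.
\end{lemma}
\begin{proof}
Let $\Omega$ be the open upper half-plane with the vertical segment from $-\theta$ to $z_0$ removed. For $m=1$ nothing is removed. On $\Omega$ consider the branch
\[
\Theta(z)=m\arg(1-z^2)-\arg(z-z_0)
\]
of $\arg R$, where $\arg(1-z^2)\in(-\pi,\pi)$ and $\arg(z-z_0)\in(-\frac\pi2,\frac{3\pi}2)$. The zeros of $R'/R$ solve $(2m-1)z^2-2mz_0z+1=0$. They are $z_1=ie^{i\alpha}$ and $\overline{z_1}/(2m-1)$, and only $z_1$ lies in $\Omega$. Since $1-z_1^2=2e^{i\alpha}\cos\alpha$ and $z_1-z_0=\frac im\cos\alpha$, we have $\Theta(z_1)=-\gamma\in(-\frac\pi2,0)$.

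On the removed segment, $0\le\arg(1-z^2)\le\alpha$. The boundary values of $\Theta$ therefore satisfy
\begin{align*}
\Theta&\ge0&&\text{on }(-\infty,-1),\text{ on }(-\theta,1)\text{ and on the right side of the segment},\\
\Theta&\le-\pi/2&&\text{on }(-1,-\theta),\text{ on }(1,\infty)\text{ and on the left side of the segment}.
\end{align*}
So the level set $\{\Theta=-\gamma\}$ can approach the boundary only at the zeros $\pm1$ and the poles $z_0,\infty$ of $R$. Near each of these four points $R$ is a power of a conformal coordinate. Hence at most one arc of the level set ends at each of them.

Four arcs of the level set leave the simple saddle $z_1$. Along each of them $|R|$ is strictly monotone, because there is no other critical point. It decreases along two of the arcs and increases along the other two. The arcs cannot stop, meet or return inside $\Omega$. Thus they end at the four points above, one at each. We join the arcs that end at $1$ and at $\infty$, and parametrize by $|R|=\rho^m$. This gives a continuous curve with $z(0)=1$ and $R(z(\rho))=e^{-i\gamma}\rho^m$.

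For $b=(z-1)/\rho$ the last identity is \eqref{eq:eik}. As $\rho\to0$, $b^m$ has a non-zero limit, and by continuity so does $b$. As $\rho\to\infty$, we have $|z|\rho^{k-1}\to1$ and $-\gamma=(2m-1)\arg z-m\pi+o(1)$. Hence
\[
\arg z\to\frac\pi2+\frac{m\alpha}{2m-1}\in\Big(\frac\pi2,\pi\Big).\qedhere
\]
\end{proof}

\subsection{The self-similar solution}
\begin{proof}[Proof of Proposition \ref{prop:profile}]
On the curve of Lemma \ref{lem:curve} we have $|b|\sim(1+\rho)^{-k}$ and $|z+1|\sim|z-z_0|\sim(1+\rho)^{1-k}$. We replace $b$ by a smooth function on $[0,\infty)$ that equals $b_\infty\rho^{-k}$ for large $\rho$, making a uniformly small relative error. We keep the notation $b$ and $z=1+\rho b$. The size estimates persist, and we can arrange that \eqref{eq:eik} holds up to an error of at most $\epsilon/2$. None of this depends on $n$.

\textbf{Step 1.} An exact conservation law.

For $y\in\R^n$ and $\rho=|y|^2$ define
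\[
V=\exp\Big(\frac n4\int_0^\rho b\Big),\qquad\sigma=\frac n{4m}(1-z_0),\qquad\chi(t,x)=t^{1-\sigma}V(t^{-1/2m}x).
\]
Since $\Re b_\infty<0$ and $k<1$, $V$ is a Schwartz function. Also $\Re\sigma=\frac n{2mp_0}$. The function $u=G^m\chi$ has the required form with $U=G^mV$, and $\partial_tu=-D^*(-D\partial_t\chi)$. At $t=1$ the gradient and the flux are
\[
X=DG^mV,\qquad F=D\Big((\sigma-1)V+\frac{y\cdot\nabla V}{2m}\Big).
\]
At other times both are multiplied by $t^{-\sigma-1/2}$ and evaluated at $y=t^{-1/2m}x$. We will show that $F$ is pointwise close to a constant multiple of $X$.

\textbf{Step 2.} Radial derivatives.

Let $S^j$ be the class of smooth functions $q$ on $[0,\infty)$ with $|q^{(i)}|\le C_i(1+\rho)^{j-i}$ for all $i$, uniformly in large $n$. Call $q\in S^j$ elliptic if also $|q|\gtrsim(1+\rho)^j$. We write $O(1/n)$ for an element of $n^{-1}S^0$. The functions $b$, $z+1$, $z-z_0$ and $1+O(1/n)$ are elliptic, and so are their products. If $q$ is elliptic, then $q'/(bq)\in S^{k-1}\subseteq S^0$, so
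\begin{equation}\label{eq:drho}
\partial_\rho(qV)=\frac{nb}4\,(1+O(1/n))\,qV .
\end{equation}
On radial functions $G=-4\rho\partial_\rho^2-2n\partial_\rho$. Since $\rho b+2=z+1$ is elliptic in $S^{1-k}$, we deduce
\[
G(qV)=-\frac{n^2}4\,b(z+1)(1+O(1/n))\,qV .
\]
It follows that $X=(n^2/4)^mD(q_1V)$ and $F=\frac n{4m}D(q_2V)$ with the elliptic functions
\[
q_1=(-b(z+1))^m(1+O(1/n)),\qquad q_2=z-z_0-\frac{4m}n .
\]
By the choice of $b$, we have $|q_2/q_1-e^{i\gamma}|\le\epsilon/2+C/n$.

\textbf{Step 3.} The full tensor of derivatives.

For a smooth function $g$ of one variable,
\[
D\big(g(|y|^2)\big)=\sum_{0\le j\le m/2}2^{m-j}g^{(m-j)}(\rho)\,E_j(y).
\]
Here $E_j$ is a sum over all choices of $j$ disjoint pairs among the $m$ indices. Each term has a Kronecker delta for every pair and a coordinate of $y$ for every other index. The inner product of a term of $E_j$ with a term of $E_{j'}$ is $n^l|y|^{2(m-j-j')}$, where $l\le\min\{j,j'\}$ is the number of closed loops formed by the pairs. For a term with itself, $l=j$. So for $y\neq0$ the Gram matrix of the tensors $E_j/|E_j|$ is within $C_mn^{-1/2}$ of the identity. For large $n$ this gives
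\[
\sum_j|c_j||E_j|\le C_m\Big|\sum_jc_jE_j\Big|\qquad\text{for all }c_j\in\C .
\]
Put $E=\sum_j(nb/2)^{m-j}E_j$, which is non-zero for $y\ne0$. By \eqref{eq:drho} and the last inequality,
\[
|D(q_iV)-q_iVE|\le\frac Cn\,|q_iVE|,\qquad i=1,2 .
\]

\textbf{Step 4.} The coefficients.

Let $c_n=\frac n{4m}(4/n^2)^m$ and $Y=F/c_n-e^{i\gamma}X$. Steps 2 and 3 show that $X\ne0$ and $|Y|\le\epsilon|X|$ for all $y\ne0$, once $n$ is large. Define
\[
A_0(y)\xi=e^{i\gamma}\xi+\frac{\langle\xi,X\rangle}{|X|^2}\,Y .
\]
Then $|A_0-e^{i\gamma}I|\le\epsilon$ and $c_nA_0X=F$. So $u$ solves the equation with the matrix $c_nA_0$. The dilation $x\mapsto c_n^{1/2m}x$ removes the factor $c_n$.
\end{proof}

\subsection{Failure of uniqueness and of existence}
\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Choose $\alpha$ with $\frac1m\arcsin\kappa<\alpha<\frac\pi{2m}$ and $\sin\alpha<\theta(p)$. Then $r=\min\{p,p'\}<p_0$. Choose $\epsilon>0$ with $\sin m\alpha-\epsilon\ge\kappa(1+\epsilon)$, and take $u$, $U$ and $A_0$ from Proposition \ref{prop:profile}. The matrices $A_0$, $A_0^*$ and $I$ are pointwise elliptic with $\lambda=\sin m\alpha-\epsilon$ and $\Lambda=1+\epsilon$. Moreover,
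\begin{equation}\label{eq:vanish}
\|u(t)\|_r=t^{\frac n{2m}(\frac1r-\frac1{p_0})}\|U\|_r\to0\qquad\text{as }t\to0 .
\end{equation}

(i) Let $p<2$. Set $A(t,x)=A_0(t^{-1/2m}x)$ for $t<1$ and $A=I$ for $t\ge1$. For $t\ge1$ redefine $u(t)=e^{-(t-1)G^m}U$. This is a non-zero weak solution. By \eqref{eq:vanish} it lies in $C_0([0,\infty);L^p)$ and $u(0)=0$. Since $U$ and the kernel of $e^{-G^m}$ are Schwartz functions,
\[
|Du(t,x)|\lesssim t^{-\frac12-\frac n{2ms}}\big(1+t^{-1/2m}|x|\big)^{-n-1},
\]
with $s=p_0$ for $t<1$ and $s=1$ for $t\ge1$. For $\tau\in2^{\mathbb Z}$ this gives $\|1_{(\tau,2\tau)}Du\|_{\tent}\lesssim\tau^{\frac n{2m}(\frac1p-\frac1s)}$. These numbers are summable because $1<p<p_0$. Hence $u\in\mathcal T^p$.

(ii) Let $p>2$. Set $A(t,x)=A_0((1-t)^{-1/2m}x)^*$ for $t<1$ and $A=I$ for $t\ge1$. Suppose that $\tilde u\in\mathcal E^p$ is a weak solution with trace $U$. By \ref{F2}, on compact subintervals of $(0,1)$ the $L^2$ norms of $D\tilde u$ over unit balls are uniformly bounded. So the weak formulation extends to test functions that are Schwartz in $x$. The function $u(1-t)$ is of this kind, and it solves the adjoint equation. Therefore $\langle\tilde u(t),u(1-t)\rangle$ is constant for $0<t<1$.

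As $t\to0$, $\tilde u(t)$ converges to $U$ weakly in $L^p$, so the constant is $\|U\|_2^2>0$. As $t\to1$, H\"older's inequality and \eqref{eq:vanish} show that the constant is $0$. This is a contradiction.
\end{proof}

\end{document}
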